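\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\lra}{\longrightarrow}
\newcommand{\mc}{\mathcal}
\newcommand{\mcm}{{\mc M}_{n,d}}
\newcommand{\mcmx}{{\mc M}_{n,\xi}}
\newcommand{\mcw}{{\mc W}_{n,d}}
\newcommand{\mcwx}{{\mc W}_{n,\xi}}
\newcommand{\mcwxp}{{\mc{PW}}_{n,\xi}}
\newcommand{\cO}{{\mc O}}
\newcommand{\pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title[Stability of generalised Picard sheaves]{Stability of generalised Picard sheaves down to slope $2g-2$}
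\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H60, 14J60}

\begin{abstract}
Let $E_0$ be a stable bundle on a smooth complex projective curve of genus $g\ge2$. We study the generalised Picard bundle, with fibres $H^0(E_0\otimes E)$, when $E_0\otimes E$ has slope greater than $2g-2$. We prove that it is stable throughout this range on the Jacobian and, for an explicit polarisation, on every moduli space of bundles $E$ of coprime rank and degree. Apart from one case in genus $2$, the same holds for the projective Picard bundle on the fixed determinant moduli space when rank and degree are not coprime. For the theta polarisations in the coprime case we prove stability outside a short interval of slopes, which does not occur if $\rk E_0\le\rk E$. The main tool is a semistability theorem for tautological bundles on the symmetric square of the curve.
\end{abstract}

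\maketitle

\section{Introduction}\label{intro}

Fix a smooth connected complex projective curve $C$ of genus $g\ge2$, and a stable bundle $E_0$ on $C$ of rank $n_0$, degree $d_0$ and slope $\mu_0$. We write $\mcm$ for the moduli space of stable bundles of rank $n$ and degree $d$, and $\mcmx$ for the fibre of $\det:\mcm\to{\mc M}_{1,d}$ over $\xi$. Their theta polarisations are $\theta_{n,d}$ and $\theta_{n,\xi}$. If $\gcd(n,d)=1$ and $\mc U$ is a universal bundle on $\mcm\times C$, the \textit{generalised Picard sheaf} of $E_0$ is
\[\mcw(E_0):=p_{1*}({\mc U}\otimes p_2^*E_0).\]
The same formula on $\mcmx$ defines $\mcwx(E_0)$. These sheaves are locally free as soon as
\begin{equation}\label{range}
nd_0+n_0d>n_0n(2g-2).
\end{equation}
In this range the projective bundle $\mcwxp(E_0)$ on $\mcmx$ exists even if $n$ and $d$ are not coprime. Our purpose is to prove slope-stability under the sole hypothesis \eqref{range}.

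For $n_0=1$, this was done by Kempf \cite{k} and Ein and Lazarsfeld \cite{el} on ${\mc M}_{1,d}$, and in \cite{bbgn,bbn09,bbn} on $\mcmx$. For $\mcm$ see \cite{li,bbn}. For $n_0\ge2$ and $n=1$, stability is known when $d_0+n_0d>n_0(2g-1)$ \cite{br,hp,bbn}. For $n_0,n\ge2$, Biswas, Brambila-Paz and Newstead showed that $\mcw(E_0)$ is $\theta_{n,d}$-stable if
\begin{equation}\label{old}
nd_0+n_0d>n_0n(n+1)(g-1)+n_0,
\end{equation}
and that $\mcwx(E_0)$ has a property weaker than stability if \eqref{range} holds \cite[Theorems 1.4 and 1.3]{bbn}.

We begin with the Jacobian, on which everything else depends.

\begin{theorem}\label{th1}
If $d_0+n_0d>n_0(2g-2)$ (respectively, $\ge$), then ${\mc W}_{1,d}(E_0)$ is $\theta_{1,d}$-stable (respectively, semistable).
\end{theorem}

The number $2g-2$ cannot be lowered here (Remark \ref{sharp}). In higher rank we obtain the whole range \eqref{range} for the ample class
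\[\vartheta:=(n+1)\theta_{n,d}-n\,{\det}^*\theta_{1,d}.\]

\begin{theorem}\label{th2}
Let $n\ge2$ and $\gcd(n,d)=1$. If \eqref{range} holds, then $\mcw(E_0)$ is $\vartheta$-stable.
\end{theorem}

The next theorem deals with the theta polarisations.

\begin{theorem}\label{th3}
Let $n\ge2$ and suppose that \eqref{range} holds.
\begin{itemize}
\item[(i)] If $\gcd(n,d)>1$ and $(g,n)\ne(2,2)$, then $\mcwxp(E_0)$ is $\theta_{n,\xi}$-stable.
\item[(ii)] Let $\gcd(n,d)=1$, and define $\ell$ by $0<\ell<n$, $\ell d\equiv1\bmod n$. If
\begin{equation}\label{farey}
nd_0+n_0d\ge n_0n(2g-2)+n_0/\ell,
\end{equation}
then $\mcwx(E_0)$ is $\theta_{n,\xi}$-stable and $\mcw(E_0)$ is $\theta_{n,d}$-stable. The inequality \eqref{farey} is automatic if $n_0<n+\ell$, in particular if $n_0\le n$.
\end{itemize}
\end{theorem}

We have not been able to remove \eqref{farey} altogether. When $\gcd(n,d)=1$ and the slope $\mu_0+d/n$ lies strictly between $2g-2$ and $2g-2+\frac1{n\ell}$, we prove stability for $\vartheta$, but the question remains open for $\theta_{n,d}$ and $\theta_{n,\xi}$.

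Theorem \ref{th2} has the following consequence for deformations.

\begin{theorem}\label{th4}
Let $n\ge2$ and $\gcd(n,d)=\gcd(n_0,d_0)=1$, and suppose that \eqref{range} holds. Then $\beta(L,E_0):=L\otimes\mcw(E_0)$ defines an isomorphism from $\pic^0(\mcm)\times{\mc M}_{n_0,d_0}$ onto a connected component of the moduli space of $\vartheta$-stable bundles on $\mcm$.
\end{theorem}

In \cite[Theorem 1.5]{bbn} the image of $\beta$ is shown to be a component of the moduli space of simple bundles, for $g\ge3$ and with exceptions for $g=3,4$, and to consist of $\theta_{n,d}$-stable bundles if \eqref{old} holds. The new point in Theorem \ref{th4} is stability. The restrictions on the genus disappear because of a theorem of Lee and Moon \cite{lm}.

The proofs in \cite{k,el,hp,bbn} for $n=1$ restrict the Picard bundle to translates of $\pm C$. We restrict it to translates of the surface $C+C$, where it differs by trivial bundles from a tautological bundle. Section \ref{taut} shows that this tautological bundle is semistable for the polarisation that gives it degree zero, and Theorem \ref{th1} follows in section \ref{jac}. Like Li \cite{li}, we pass to higher rank by taking direct images of line bundles, but our coverings are \'etale. The resulting families do not dominate the moduli space, and section \ref{cov} explains how they can still be used. Theorems \ref{th2} and \ref{th3} are proved in sections \ref{fixed} and \ref{full}, and Theorem \ref{th4} in section \ref{defo}.

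We write $K_C$ for the canonical bundle and $J=\pic^0(C)$. The extreme Harder--Narasimhan slopes of a sheaf modulo its torsion are $\mu_{\max}$ and $\mu_{\min}$. We use freely that these are additive in tensor products, and that semistability and polystability can be tested after a finite pullback \cite[Sections 3.1 and 3.2]{hl}. We also use the \textit{product lemma} \cite[Lemma 2.2]{bal}: a torsion-free sheaf on a product, whose restrictions to the general fibres of both projections are semistable, is semistable for the product polarisations, and it is stable if one of the restrictions is stable. Poincar\'e line bundles are normalised to be trivial at one point of the curve.

\section{Tautological bundles on the symmetric square}\label{taut}

Let $q:C\times C\to Y:=C^{(2)}$ be the quotient map, $\Delta$ the diagonal and $p=p_1$ the first projection. Let $f_i$ be the class of a fibre of $p_i$, and put $\delta=\Delta-f_1-f_2$. Then $\delta\cdot f_i=0$ and $\delta^2=-2g$. For a sheaf $\mc T$ on $Y$, define numbers $D({\mc T})$ and $u({\mc T})$ by
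\[c_1(q^*{\mc T})=-D({\mc T})(f_1+f_2)+u({\mc T})\delta+\zeta,\qquad \zeta\perp f_1,f_2,\delta.\]

Fix a rational number $a$ with $0\le a<1$, and let $H=f_1+f_2-\frac ag\delta$. Since $g(f_1+f_2)-\delta$ is the pullback of the theta class, $H$ is ample. It descends to $Y$, and we measure degrees on $Y$ by
\[\deg{\mc T}:=\tfrac12H\cdot c_1(q^*{\mc T})=a\,u({\mc T})-D({\mc T}).\]

For a bundle $P$ on $C$ and a sheaf $\mc T$ on $Y$, put
\[P_i=p_i^*P,\qquad T(P)=q_*(P_1(\Delta)),\qquad R^i{\mc T}=R^ip_*q^*{\mc T}.\]
The relative dualising sheaf of $q$ is $\cO(\Delta)$. Hence $T(P)$ is dual to the tautological bundle $(P^*)^{[2]}$, and
\[\Hom(T(P),{\mc T})=\Hom(P,R^0{\mc T}).\]
There are standard exact sequences (see \cite{bd,kr}), exchanged by the involution of $C\times C$:
\begin{align}
&0\lra P_1\lra q^*T(P)\lra P_2(\Delta)\lra0,\label{s1}\\
&0\lra P_2\lra q^*T(P)\lra P_1(\Delta)\lra0.\label{s2}
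\end{align}
The first arrow of \eqref{s1} gives the unit $P\to R^0T(P)$, and the composite $P_1\to P_1(\Delta)$ is the natural inclusion. Since $p_*\cO(\Delta)=\cO_C$, we get
\begin{equation}\label{unit}
P\cong R^0T(P)\cong p_*P_1(\Delta)\qquad\text{if }H^0(P)=0.
\end{equation}
Moreover $u(T(P))=\rk P$ and $\deg T(P)=(\mu(P)+1+a)\rk P$.

The main result of this section is the following.

\begin{theorem}\label{tautth}
Let $P$ be a stable bundle of slope $-1-a$. Then $T(P)$ is semistable of degree $0$, and every non-zero subsheaf of degree $0$ has the same first Chern class as $T(P)$.
\end{theorem}

For $a=0$ the semistability is known, and follows by restriction to the fibres of $p_1$ and $p_2$ \cite{bd,kr}. For $a>0$ we shall compare two estimates for the degree of $R^1$ of a destabilising subsheaf.

\begin{lemma}\label{l0}
Let $\mc T$ be a torsion-free sheaf on $Y$ with $\mu_{\max}({\mc T})\le0$. Then $R^0{\mc T}$ is a bundle with no subsheaf of positive degree. If $H^0({\mc T})=0$, then $H^0(R^0{\mc T})=0$.
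\end{lemma}

\begin{proof}
If $P\subset R^0{\mc T}$ is non-zero and semistable, then $P_1$ is $H$-semistable of slope $\mu(P)$ and maps non-trivially to $q^*{\mc T}$. So $\mu(P)\le0$. Next, $q_*\cO=\cO\oplus{\mc D}^{-1}$ with $q^*{\mc D}=\cO(\Delta)$, so $H^0(R^0{\mc T})=H^0({\mc T})\oplus\Hom({\mc D},{\mc T})$. The last space is zero because $\deg{\mc D}=1+a>0$.
\end{proof}

In the next three lemmas, $P$ is a semistable bundle of rank $r$ and slope $e-2$, with $0<e\le2$ and $H^0(P)=0$. Also ${\mc K}\subset T(P)$ is a non-zero saturated subsheaf with $R^0{\mc K}=0$. Put $V=q^*{\mc K}$, let $V_x$ be its restriction to a general fibre $\{x\}\times C$, and set
\begin{gather*}
k=\rk V,\qquad k''=\rk(V\cap P_1)=\rk(V\cap P_2),\qquad k'=k-k''\le r,\\
D=D({\mc K})=-\deg V_x,\qquad b=D-k+ek',\qquad t=u({\mc K})-k.
\end{gather*}

\begin{lemma}\label{l1}
Every subsheaf $F\subset V_x$ satisfies
\[\deg F+\rk F\le e\min\{\rk F,k'\}.\]
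In particular $b\ge0$.
\end{lemma}

\begin{proof}
By \eqref{s1}, $F$ is an extension of a subsheaf $F'\subset P(x)$ of rank at most $k'$ by a subsheaf $F''$ of a trivial bundle. As $P(x)$ is semistable of slope $e-1$, we have $\deg F'+\rk F'\le e\rk F'$. Embed $F''$ in a trivial bundle of the same rank. Since $H^0(F'')\subset H^0(V_x)=0$, the sections of this trivial bundle inject into the cokernel, which has length $-\deg F''$. Thus $\deg F''+\rk F''\le0$.
\end{proof}

\begin{lemma}\label{l2}
If $\mu_{\min}({\mc K})\ge0$, then
\[\deg R^1{\mc K}\ge2gt-(g+1)b+e(g+1-e)k'.\]
\end{lemma}

\begin{proof}
Let $0=V_0\subset V_1\subset\dots\subset V_m=V$ be the filtration by saturated subsheaves that induces the Harder--Narasimhan filtration of $V_x$. Let $G_i=V_i/V_{i-1}$ have rank $k_i$, and write
\[c_1(G_i)/k_i=-(1+z_i)f_2-(1+z_i')f_1+(1+y_i)\delta+\zeta_i,\qquad\zeta_i\perp f_1,f_2,\delta.\]
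Then $z_1<\dots<z_m$ and
\[\sum k_iz_i=\sum k_iz_i'=b-ek',\qquad\sum k_iy_i=t.\]
Each $G_i$ is semistable on the general fibre of $p$, so it satisfies Bogomolov's inequality \cite[Theorem 7.3.3]{hl}. Also $\zeta_i^2\le0$ by the Hodge index theorem. Hence
\begin{align}
\ch_2(V)&\le\sum k_i\big((1+z_i)(1+z_i')-g(1+y_i)^2\big)\notag\\
&=(1-g)k+2(b-ek')-2gt+\sum k_i(z_iz_i'-gy_i^2).\label{bog}
\end{align}
Put $z_i^\pm=\max\{\pm z_i,0\}$. We estimate the contributions of $z_i^-$ and $z_i^+$ separately.

As $V$ is symmetric, Lemma \ref{l1} also applies on a general fibre of $p_2$. Applied to $V_j$, it gives $\sum_{i\le j}k_i(z_i'+e)\ge0$ for all $j$. The $z_i^-$ are non-negative and non-increasing, so summation by parts yields
\[-\sum k_iz_i^-z_i'\le e\sum k_iz_i^-\le e^2k'.\]
The last step is Lemma \ref{l1} on $V_x$, applied to the last $V_j$ with $z_j<0$.

Since $\mu_{\min}({\mc K})\ge0$, every $V/V_j$ has non-negative $H$-degree. As $a<1$, this gives $\sum_{i>j}k_i(2ay_i-z_i-z_i')\ge0$ for all $j$. The $z_i^+$ are non-negative and non-decreasing, so
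\[\sum k_iz_i^+z_i'\le\sum k_iz_i^+(2ay_i-z_i^+)\le a^2\sum k_iy_i^2\le g\sum k_iy_i^2.\]

The last sum in \eqref{bog} is therefore at most $e^2k'$. Finally $R^0{\mc K}=0$, so Grothendieck--Riemann--Roch gives $\deg R^1{\mc K}=-\ch_2(V)-(g-1)D$. Substituting \eqref{bog} and $D=k+b-ek'$ proves the lemma.
\end{proof}

\begin{lemma}\label{l3}
If the cokernel of $P\to R^0(T(P)/{\mc K})$ has degree at most $0$, then $\deg R^1{\mc K}\le e\min\{h_1,h_2,h_3\}$, where
\[h_1=(g-1)r,\qquad h_2=(g-1)k+D,\qquad h_3=(g+1-e)k'+b-(1-e)k''.\]
\end{lemma}

\begin{proof}
The bundle $N=R^1p_*\cO(\Delta)$ is dual to the kernel of $H^0(K_C)\otimes\cO_C\to K_C$. By a theorem of Paranjape and Ramanan \cite{pr}, it is semistable of slope $2$. So $P\otimes N$ is semistable of slope $e$. Consider the maps
\[R^1{\mc K}\lra R^1T(P)\lra R^1p_*P_1(\Delta)=P\otimes N.\]
By \eqref{unit}, the kernel of the first is the cokernel in the statement, and the kernel of the second is the trivial bundle $H^1(P)\otimes\cO_C$. The kernel of the composite thus has degree at most $0$. Hence $\deg R^1{\mc K}\le eh$, where $h$ is the rank of the composite.

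Clearly $h\le\rk(P\otimes N)=h_1$ and $h\le h^1(V_x)=h_2$. Let $F$ be the image of $V_x$ in $P_x\otimes\cO_C(x)$ under \eqref{s2}. It has rank $k'$, and $h^0(F)\le k'$ because $h^0(\cO_C(x))=1$. The kernel of $V_x\to F$ is a subsheaf of $P$ of rank $k''$, so $\deg F\ge-D+(2-e)k''$. Therefore
\[h\le h^1(F)\le gk'+D-(2-e)k''=h_3.\qedhere\]
\end{proof}

\begin{proposition}\label{key}
Let $\mc T$ be a torsion-free sheaf on $Y$ with $\mu_{\max}({\mc T})\le0$ and $H^0({\mc T})=0$. Let $P\subset R^0{\mc T}$ be a non-zero subsheaf with
\[\mu(P)=\mu_{\max}(R^0{\mc T})\ge-1-a.\]
Then $T(P)\to{\mc T}$ is injective. Consequently $\mu(P)=-1-a$.
\end{proposition}

\begin{proof}
The bundle $P$ is semistable. Let $r$ be its rank and $e-2$ its slope. By the hypothesis and Lemma \ref{l0}, we have $0<1-a\le e\le2$ and $H^0(P)=0$.

Suppose that the kernel ${\mc K}_0$ of $T(P)\to{\mc T}$ is non-zero. Then $\deg{\mc K}_0\ge\deg T(P)=r(a+e-1)\ge0$. Let ${\mc K}\subset{\mc K}_0$ be the part of the Harder--Narasimhan filtration with slopes $\ge0$. It is non-zero and saturated in $T(P)$. By \eqref{unit} and the injectivity of $P\to R^0{\mc T}$, we have $R^0{\mc K}=0$, and there is an exact sequence
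\[0\lra R^0({\mc K}_0/{\mc K})\lra R^0(T(P)/{\mc K})/P\lra R^0{\mc T}/P.\]
The left-hand term has degree at most $0$ by Lemma \ref{l0}. So does every subsheaf of the right-hand term, because $\mu(P)=\mu_{\max}(R^0{\mc T})\le0$. Thus Lemmas \ref{l2} and \ref{l3} both apply, and
\begin{equation}\label{main}
2gt-(g+1)b+e(g+1-e)k'\le e\min\{h_1,h_2,h_3\}.
\end{equation}
On the other hand, the inequality $\deg{\mc K}\ge r(a+e-1)$ can be written
\begin{equation}\label{destab}
at\ge b+(1-a)k''+(r-k')(a+e-1).
\end{equation}
All three terms on the right are non-negative.

We claim that $at\le ab$. We may assume that $a>0$. If $e\le1$, then \eqref{main} with $h_3$ gives
\[2gt\le(g+1+e)b\le2gb.\]
If $e>1$, then $a+e-1\ge ae$, so \eqref{destab} gives $e(r-k')\le t-b$. Hence $eh_1\le e(g-1)k'+(g-1)(t-b)$, and \eqref{main} yields
\[(g+1)t+e(2-e)k'\le2b.\]
In both cases $t\le b$, which proves the claim. Now \eqref{destab} forces $b=k''=0$.

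It follows from \eqref{s1} that $V_x(-x)$ is a subsheaf of $P$ of the same slope as $P$. Its determinant is a product of determinants of Jordan--H\"older factors of $P$, so it does not depend on the general point $x$. Thus $c_1(V(-\Delta))$ is a combination of $f_1$ and $f_2$, that is, $t=0$. Since $h_2=(g-e)k$, the inequality \eqref{main} now reads $e(g+1-e)k\le e(g-e)k$. This is absurd.

So $T(P)\to{\mc T}$ is injective, and $\deg T(P)\le0$ gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tautth}]
Let ${\mc T}\ne T(P)$ be a torsion-free quotient of $T(P)$ with $\mu_{\max}({\mc T})\le0$. We show that $c_1({\mc T})=0$. A non-zero section of $\mc T$ gives a saturated subsheaf $\cO_Y$, and ${\mc T}/\cO_Y$ satisfies the same assumptions. So it is enough to exclude the case ${\mc T}\ne0$, $H^0({\mc T})=0$. In this case $P\to R^0{\mc T}$ is non-zero, so $\mu_{\max}(R^0{\mc T})\ge-1-a$. By Proposition \ref{key} equality holds. As $P$ is stable, it is then a subsheaf of $R^0{\mc T}$ of maximal slope. The proposition now says that $T(P)\to{\mc T}$ is injective, a contradiction.

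If $T(P)$ were not semistable, its last Harder--Narasimhan factor would be such a quotient with negative degree. So $T(P)$ is semistable. A non-zero subsheaf of degree $0$ has the same first Chern class as its saturation, and the quotient by the saturation has $c_1=0$ by the above.
\end{proof}

\section{Picard sheaves on ${\mc M}_{1,d}$}\label{jac}

After tensoring $E_0$ by a line bundle we may take $d=0$. Write $\widehat E={\mc W}_{1,0}(E)$, and measure degrees on $J$ against the class $[C]=\theta_{1,0}^{g-1}/(g-1)!$. Let $E$ be semistable of rank $r$ and slope $s+g-1$, with $s\ge g-1$. Then $H^1(E\otimes L)=0$ for all but finitely many $L\in J$, so
\begin{equation}\label{num}
\rk\widehat E=sr,\qquad c_1(\widehat E)=-r\theta_{1,0},\qquad\mu(\widehat E)=-g/s.
\end{equation}

\begin{proposition}\label{jacprop}
If $E$ is stable and $\mu(E)>2g-2$, then $\widehat E$ is stable.
\end{proposition}

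\begin{proof}
For $\mu(E)>2g-1$ this is \cite[Theorem A]{hp}. So we assume that $\mu(E)=2g-1-a$ with $0\le a<1$, and then $s=g-a$. For $L\in\pic^{-2}(C)$, let $j_L:Y\to J$ be the map $x+y\mapsto L(x+y)$. Let $Z\cong C\times C$ be the universal divisor in $Y\times C$. The Poincar\'e bundle pulls back to $({\mc H}^{-1}\boxtimes L)(Z)$, where $c_1(q^*{\mc H})=f_1+f_2$. By adjunction $\cO_Z(Z)=p^*K_C^{-1}(\Delta)$. We obtain an exact sequence
\begin{equation}\label{restr}
0\lra H^0(E\otimes L)\otimes\cO_Y\lra j_L^*\widehat E\otimes{\mc H}\lra T(P),
\end{equation}
where $P=E\otimes L\otimes K_C^{-1}$ is stable of slope $-1-a$.

Let ${\mc F}\subset\widehat E$ be a saturated subsheaf of rank $v$ and degree $-gc$, with $0<v<sr$. Suppose that $\mu({\mc F})\ge\mu(\widehat E)$, that is, $v\ge sc$. For general $L$, the inverse image under $j_L$ of the locus where $\mc F$ is not a subbundle is finite. Hence $\mc F$ induces a subsheaf ${\mc F}'\subset j_L^*\widehat E\otimes{\mc H}$ with $c_1({\mc F}')=j_L^*c_1({\mc F})+vc_1({\mc H})$. The classes $f_i$ and $\Delta$ map to $[C]$ and $4[C]$ in $J$. So
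\[D({\mc F}')=gc-v,\qquad u({\mc F}')=c,\qquad\deg{\mc F}'=v-sc\ge0.\]
By \eqref{restr}, ${\mc F}'$ is an extension of a subsheaf of $T(P)$ by a subsheaf of a trivial bundle. By Theorem \ref{tautth}, both must have degree $0$. The first then has $u\in\{0,r\}$, and the second has $c_1=0$. Thus $v=sc\in\{0,sr\}$, a contradiction.
\end{proof}

\begin{corollary}\label{bound}
Let $s\ge g-1$ be rational, and let $E$ be semistable with $\mu(E)\le s+g-1$. Then every non-zero subsheaf of $\widehat E$ has slope at most $-g/s$.
\end{corollary}

\begin{proof}
Let $s'>s$ be rational. There is a semistable bundle $F$ of slope $s'+g-1-\mu(E)$ with a non-zero section: take the direct image of a suitable effective line bundle under an \'etale covering. Then $\widehat E\subset\widehat{E\otimes F}$. By Proposition \ref{jacprop}, the latter is an iterated extension of stable bundles of slope $-g/s'$. Now let $s'$ tend to $s$.
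\end{proof}

Theorem \ref{th1} follows from Proposition \ref{jacprop}, Corollary \ref{bound} and \eqref{num}.

\begin{remark}\label{sharp}
Raynaud's bundles show that the bound cannot be lowered. Suppose that $\widehat E$ were semistable for all stable $E$ with $\mu(E)>\mu_*$, where $g-1\le\mu_*<2g-2$. By \cite{ray}, after passing to a Jordan--H\"older factor, there is a stable $F$ of arbitrarily small positive slope with $H^0(F\otimes L)\ne0$ for all $L\in J$. Let $E'=K_C\otimes F^*$, of slope $s'+g-1>\mu_*$. The first direct image attached to $E'$ has positive rank and non-negative degree, so $\mu(\widehat{E'})>-g/s'$.

Write $\mu(E')=d'/r'$ in lowest terms, and let $E''$ be a general stable bundle of rank $r''$ and degree $d''$, with $r'd''-r''d'=1$. Then \eqref{num} holds for $E''$ by \cite[Lemma 5.1]{bbn}, and a non-split extension $E$ of $E''$ by $E'$ is stable. Since $\widehat E/\widehat{E'}$ is a subsheaf of $\widehat{E''}$ of bounded corank, $\limsup\mu(\widehat E)\le-g/s'$ as $r''\to\infty$. So $\widehat{E'}$ destabilises $\widehat E$ for large $r''$.
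\end{remark}

\section{Picard sheaves and \'etale coverings}\label{cov}

From now on $n\ge2$, \eqref{range} holds, and the case $g=n=2$, $d$ even is excluded. Let $\mc B$ be the stack of bundles $E$ of rank $n$ and degree $d$ with $H^1(E_0\otimes E)=0$, or else its fibre over $\xi\in\pic^d(C)$. These bundles form a bounded family. So ${\mc B}=[R/G]$, where $R$ is a smooth irreducible subvariety of a Quot scheme and $G$ is a general linear group. The bundles having a subbundle of rank $n'$ and degree $d'$, with $nd'\ge n'd$, have codimension at least $n'(n-n')(g-1)+nd'-n'd\ge2$. Hence line bundles, and sections of vector bundles, extend uniquely from the stable locus to $\mc B$.

Let $A$ be a smooth irreducible variety, and let $f:A\to{\mc B}$ be given by a bundle $\mc E$ on $A\times C$. We denote by $\mc N$ the cokernel of the Kodaira--Spencer map $T_A\to R^1p_{1*}{\mc E}nd({\mc E})$. If the determinant is fixed, we use trace-free endomorphisms here.

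\begin{lemma}\label{lead}
Let $\sigma$ be a non-zero section of a vector bundle ${\mc V}'$ on $\mc B$. If $f^*\sigma=0$, then for some $j>0$ there is a non-zero homomorphism $\Sym^j{\mc N}\to f^*{\mc V}'$ which is equivariant for the automorphisms of $\mc E$.
\end{lemma}

\begin{proof}
Let $Z=A\times_{\mc B}R$, a principal $G$-bundle over $A$, and let $\phi:Z\to R$ be the projection. Let $j>0$ be the least order of vanishing of $\sigma$ at a point of $\phi(Z)$. All derivatives of $\sigma$ of order less than $j$ vanish on $\phi(Z)$. So those of order $j$ define, independently of local choices, a non-zero $G$-equivariant map $\Sym^j\phi^*T_R\to\phi^*{\mc V}'$. Differentiating the derivatives of order $j-1$ along $Z$, we see that this map factors through $\Sym^j$ of the cokernel of $d\phi$. That cokernel is the pullback of $\mc N$, so the map descends to $A$. Automorphisms of $\mc E$ act through stabilisers in $G$, which gives the equivariance.
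\end{proof}

Let $\mc W$ be the vector bundle on $\mc B$ with fibres $H^0(E_0\otimes E)$, and let $w$ be its rank. Let ${\mc F}\subset{\mc W}$ be a subbundle of rank $v$, with $0<v<w$, defined outside codimension $2$. Put
\begin{equation}\label{lambda}
\Lambda=(\det{\mc W})^v\otimes(\det{\mc F})^{-w},\qquad{\mc V}=(\wedge^v{\mc W})^{\otimes w}\otimes(\det{\mc W})^{-v}.
\end{equation}
The line bundle $\Lambda$ descends to the moduli space. Stability of the Picard bundle, or of the projective Picard bundle \cite{bbn09}, means that $\Lambda$ has positive degree for every such $\mc F$.

The inclusion of $\mc F$ gives a non-zero section $\sigma_{\mc F}$ of ${\mc V}\otimes\Lambda$ on $\mc B$. Its values lie in the cone over the Grassmannian, so $\mc F$ extends as a subbundle wherever $\sigma_{\mc F}\ne0$. If $f^*\sigma_{\mc F}\ne0$, we thus obtain a saturated subsheaf ${\mc F}_A\subset f^*{\mc W}$ of rank $v$. Its general fibres are preserved by all isomorphisms between members of the family $\mc E$, and
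\begin{equation}\label{induced}
0\ne f^*\sigma_{\mc F}\in H^0\big(A,(\det{\mc F}_A)^w\otimes f^*((\det{\mc W})^{-v}\otimes\Lambda)\big).
\end{equation}

Our families are built as follows. Let $\pi:X\to C$ be a connected cyclic \'etale covering of degree $m\ge1$, with group $\Gamma$. Let $\mc L$ be the Poincar\'e bundle on $\pic^{d'}(X)\times X$. Then ${\mc E}_X=(1\times\pi)_*{\mc L}$ is a family of semistable bundles of rank $m$ and degree $d'$ on $C$, and
\[{\mc W}_X:=p_{1*}({\mc E}_X\otimes p_2^*E_0)\]
is the Picard sheaf of $\pi^*E_0$ on $\pic^{d'}(X)$. Moreover $R^1p_{1*}{\mc E}nd({\mc E}_X)$ is the direct sum of the tangent bundle of $\pic^{d'}(X)$, embedded by the Kodaira--Spencer map, and
\[{\mc N}_X:=\bigoplus_{1\ne\tau\in\Gamma}R^1p_{1*}({\mc L}^{-1}\otimes(1\times\tau)^*{\mc L}).\]
In the next two lemmas, $\rho:A\to\pic^{d'}(X)$ is a surjective morphism from a polarised abelian variety.

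\begin{lemma}\label{normal}
If $m>1$, then $\mu_{\min}(\rho^*{\mc N}_X)>0$.
\end{lemma}

\begin{proof}
Let $x\in X$. By relative duality, and up to a numerically trivial line bundle, the dual of the summand indexed by $\tau$ embeds in the pullback of $\widehat{K_X(x)}$ under the non-constant map $(1-\tau^*)\rho:A\to\pic^0(X)$. The dual of $\widehat{K_X(x)}$ is ample \cite[Chapter VII, Proposition 2.2]{acgh}. The lemma follows by restriction to a general complete intersection curve.
\end{proof}

Suppose that $\Gamma$ acts on $A$ and that $\rho$ is equivariant. The isomorphisms $\pi_*L\cong\pi_*\tau^*L$ identify the fibres of $\rho^*{\mc W}_X$ along each orbit. We call a subsheaf \textit{invariant} if its general fibres are preserved by these identifications.

\begin{lemma}\label{inv}
If $\mu_0+d'/m>2g-2$, then ${\mc W}_X$ is polystable, and $\rho^*{\mc W}_X$ has no invariant direct summand other than $0$ and itself.
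\end{lemma}

\begin{proof}
The bundle $\pi^*E_0$ is a direct sum of $\Gamma$-conjugate stable bundles $F_\nu$. Since $m\mu_0+d'>2g(X)-2$, their Picard bundles ${\mc W}_\nu$ are stable by Theorem \ref{th1}, and they have equal slopes. By \cite[Lemma 8.6]{bbn}, an isomorphism ${\mc W}_\nu\cong{\mc W}_{\nu'}\otimes M$, with $M$ topologically trivial, exists only if $M$ is trivial and $F_\nu\cong F_{\nu'}$. As $\rho_*\cO_A$ is a direct sum of distinct torsion line bundles, it follows that
\[\End(\pi^*E_0)\lra\End(\rho^*{\mc W}_X)\]
is an isomorphism. So a direct summand of $\rho^*{\mc W}_X$ has fibres $H^0(F\otimes L)$ for a unique direct summand $F\subset\pi^*E_0$. If the summand is invariant, then $F$ is $\Gamma$-invariant and descends to a subbundle of $E_0$. Since $E_0$ is stable, $F$ is $0$ or $\pi^*E_0$.
\end{proof}

\section{Picard sheaves on $\mcmx$}\label{fixed}

The assertions of Theorem \ref{th3} about $\mcmx$ will follow from the next proposition.

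\begin{proposition}\label{levi}
Suppose that there are integers $n_1,d_1$ with $0<n_1<n$ and
\begin{equation}\label{frac}
2g-2-\mu_0\le d_1/n_1\le d/n.
\end{equation}
Then $\mcwxp(E_0)$ is $\theta_{n,\xi}$-stable.
\end{proposition}

We test stability on a family of decomposable bundles. Put $n_2=n-n_1$ and $d_2=d-d_1$, so that $\mu_0+d_2/n_2>2g-2$. Take two members $\chi_1,\chi_2$ of a basis of $H^1(C,{\mathbb Z})$, and let $\pi_i:X_i\to C$ be the cyclic covering defined by $\chi_i\bmod n_i$. Let $g_i$ be the genus of $X_i$, and put
\[s_i=n_i\mu_0+d_i-g_i+1\ge g_i-1,\qquad\kappa_i=\frac{g_i}{n_is_i}.\]
Let $A\subset\pic^{d_1}(X_1)\times\pic^{d_2}(X_2)$ be the set of pairs $(L_1,L_2)$ such that $\pi_{1*}L_1\oplus\pi_{2*}L_2$ has determinant $\xi$. It is a fibre of the product of the norm maps. This product is surjective on $H_1(-,{\mathbb Z})$ by the choice of $\chi_1,\chi_2$. So $A$ is connected, and is an abelian variety once a base point $(L_1,L_2)$ is chosen. The two covering groups act on $A$, and the projections $\rho_i$ are surjective.

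Let ${\mc E}_i$ and ${\mc W}_i$ be the pullbacks of ${\mc E}_{X_i}$ and ${\mc W}_{X_i}$. Outside codimension $2$ in $A$, the family ${\mc E}={\mc E}_1\oplus{\mc E}_2$ defines a map $f$ to $\mc B$. The excluded set does not affect degrees, and we ignore it. We have $f^*{\mc W}={\mc W}_1\oplus{\mc W}_2$ and
\[{\mc N}=\rho_1^*{\mc N}_{X_1}\oplus\rho_2^*{\mc N}_{X_2}\oplus{\mc N}_{12}\oplus{\mc N}_{21},\qquad{\mc N}_{ij}=R^1p_{1*}({\mc E}_i^*\otimes{\mc E}_j).\]

On an abelian variety of dimension $h$ with an ample rational class $H$, we normalise the degree to be $h\,c_1\cdot H^{h-1}/H^h$. This agrees with section \ref{jac} on a Jacobian. It is unchanged by pullback under isogenies, and is divided by $c$ when $H$ is multiplied by $c$. On a polarised product it is the sum of the degrees on the factors.

Let $Q_i\subset\pic^0(X_i)$ be the Prym variety of $\pi_i$, and $\theta_{Q_i}$ the restriction of the theta class $\theta_{X_i}$. Recall that $\theta_{X_i}$ pulls back to $n_i\theta_{1,0}+\theta_{Q_i}$ under the natural isogeny from $J\times Q_i$. Consider the isogeny $\psi:J\times Q_1\times Q_2\to A$ given by
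\[\psi(M,M_1,M_2)=(L_1\otimes M_1\otimes\pi_1^*M^{n_2},\ L_2\otimes M_2\otimes\pi_2^*M^{-n_1}).\]
We give $A$ the polarisation whose pullback under $\psi$ is
\[n_1^2n_2^2\,\theta_{1,0}+n_1\theta_{Q_1}+n_2\theta_{Q_2}.\]

\begin{lemma}\label{slopes}
\mbox{}
\begin{itemize}
\item[(i)] ${\mc W}_i$ is semistable of slope $-\kappa_i$, and ${\mc W}_2$ is polystable.
\item[(ii)] $\mu_{\min}({\mc N}_{ij})\ge\kappa_i$ for $i\ne j$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The map $\rho_i\psi$ is the projection to $J\times Q_i$ followed by an isogeny, and the polarisation of $J\times Q_i$ is the pullback of $n_i\theta_{X_i}$. Now use \eqref{num} and Corollary \ref{bound} on $X_i$, Lemma \ref{inv} and the product lemma.

(ii) Let $\mc G$ be a subsheaf of $\psi^*{\mc N}_{ij}^*$, with degrees $c_0,c_1,c_2$ on the three factors. We have ${\mc N}_{ij}^*=p_{1*}({\mc E}_i\otimes{\mc E}_j^*\otimes p_2^*K_C)$. Evaluation at sufficiently many points of $C$ embeds this sheaf in a sum of numerically trivial line bundles. Hence $c_0,c_1,c_2\le0$.

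Fix a general point $M_j\in Q_j$, and put $E_j=\pi_{j*}(L_j\otimes M_j)$. On the corresponding copy of $J\times Q_i$, and up to a numerically trivial line bundle, $\psi^*{\mc N}_{ij}^*$ is the pullback of the Picard sheaf of $L_i\otimes\pi_i^*(K_C\otimes E_j^*)$ under the isogeny
\[(M,M_i)\longmapsto M_i\otimes\pi_i^*M^{\pm n}.\]
This bundle on $X_i$ is semistable. Its slope is at most $s_i+g_i-1$, because $2g-2-d_j/n_j\le\mu_0$. The isogeny pulls $n_i\theta_{X_i}$ back to $n_i^2n^2\theta_{1,0}+n_i\theta_{Q_i}$. So Corollary \ref{bound} gives
\[c_0+c_1+c_2\le\frac{n_j^2}{n^2}c_0+c_i\le-\kappa_i\rk{\mc G}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{levi}]
The torus ${\mathbb G}_m^2$ acts on ${\mc E}_1\oplus{\mc E}_2$, and therefore on $\mc N$ and on every sheaf pulled back by $f$. For a sheaf of weight $(a_1,a_2)$, define the corrected slope
\[\mu'=\mu+a_1\kappa_1+a_2\kappa_2.\]
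It is additive in tensor products. By Lemma \ref{slopes}(i), $\mu'({\mc W}_i)=0$, so each weight summand of $f^*{\mc V}$ is semistable with $\mu'=0$. By Lemma \ref{slopes}(ii), $\mu'_{\min}({\mc N}_{ij})\ge\kappa_i+(\kappa_j-\kappa_i)>0$. Together with Lemma \ref{normal}, this shows that every weight summand of $\mc N$ has $\mu'_{\min}>0$. Lemma \ref{lead} therefore has the following consequence.

\smallskip
($*$) \textit{Let $\Lambda'$ be a line bundle on $\mc B$, and $\sigma$ a non-zero section of $\Lambda'$ or of ${\mc V}\otimes\Lambda'$. Then $\mu'(f^*\Lambda')\ge0$, with strict inequality if $f^*\sigma=0$.}
\smallskip

A large power of $\theta_{n,\xi}$ has a non-zero section $\sigma$ that vanishes at some point of the image of $f$. Either $f^*\sigma=0$, or $f^*\sigma$ is a section of weight zero with a non-empty divisor. In both cases $\mu'(f^*\theta_{n,\xi})>0$.

Let $\mc F$ and $\Lambda$ be as in \eqref{lambda}. By \cite{dn}, $\Lambda=\theta_{n,\xi}^m$ for some integer $m$. Suppose that $m\le0$. Then ($*$) gives $m=0$ and $f^*\sigma_{\mc F}\ne0$. The subsheaf ${\mc F}_A$ is preserved by the torus, so ${\mc F}_A={\mc F}_1\oplus{\mc F}_2$ with ${\mc F}_i\subset{\mc W}_i$. By \eqref{induced}, the line bundle $(\det{\mc F}_A)^w\otimes(\det f^*{\mc W})^{-v}$ has weight zero and non-negative degree. This means that
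\[\rk{\mc F}_i=\frac vw\rk{\mc W}_i\quad(i=1,2),\qquad\deg{\mc F}_A\ge\frac vw\deg f^*{\mc W}.\]
As both ${\mc W}_i$ are semistable, $\mu({\mc F}_2)=\mu({\mc W}_2)$. Since ${\mc W}_2$ is polystable, ${\mc F}_2$ is a proper non-zero direct summand. It is invariant under the group of $\pi_2$, contrary to Lemma \ref{inv}. Hence $m>0$.
\end{proof}

\section{Picard sheaves on $\mcm$}\label{full}

For $\gcd(n,d)=1$, consider the finite map
\[\otimes:J\times\mcmx\lra\mcm,\qquad(L,E)\longmapsto L\otimes E.\]
The line bundle $\theta_{n,d}$ is the inverse of the determinant of cohomology of ${\mc U}\otimes p_2^*F$, for a bundle $F$ of rank $n$ with $\chi(E\otimes F)=0$ \cite{dn}. Hence $\otimes$ pulls the classes of $\theta_{n,d}$ and $\det^*\theta_{1,d}$ back to $n^2\theta_{1,0}+\theta_{n,\xi}$ and $n^2\theta_{1,0}$. In particular $\vartheta$ pulls back to $n^2\theta_{1,0}+(n+1)\theta_{n,\xi}$, and so it is ample.

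\begin{proof}[Proof of Theorem \ref{th3}]
(i) Apply Proposition \ref{levi} with $(n_1,d_1)=(n,d)/\gcd(n,d)$.

(ii) Take $n_1=\ell$ and $d_1=(\ell d-1)/n$. Then $d_1/n_1=d/n-1/(n\ell)$, so \eqref{frac} is equivalent to \eqref{farey}. Thus $\mcwx(E_0\otimes L)$ is stable for every $L\in J$. Up to line bundles, the restrictions of $\otimes^*\mcw(E_0)$ to the two families of fibres are these bundles and the bundles $\widehat{E_0\otimes E}$. The latter are semistable by Corollary \ref{bound}. As in \cite[Lemma 6.1]{bbn}, the product lemma shows that $\mcw(E_0)$ is $\theta_{n,d}$-stable.

If \eqref{farey} fails, the number $2g-2-d_0/n_0$ lies strictly between $d_1/\ell$ and $d/n$. Then $\frac1{n\ell}\ge\frac1{\ell n_0}+\frac1{nn_0}$, that is, $n_0\ge n+\ell$.
\end{proof}

Now let $\pi:X\to C$ be a connected cyclic \'etale covering of degree $n$. As $\gcd(n,d)=1$, the family ${\mc E}_X$ defines a morphism $f:A=\pic^d(X)\to\mcm$. We polarise $A$ by $\theta_X$. The next lemma explains the choice of $\vartheta$.

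\begin{lemma}\label{class}
The $\vartheta$-degree of a line bundle $\Lambda$ on $\mcm$ is a fixed positive multiple of $\deg f^*\Lambda$.
\end{lemma}

\begin{proof}
By \cite{dn}, the N\'eron--Severi group of $\mcm$ is generated by $\lambda=\theta_{n,d}-\det^*\theta_{1,d}$ and the classes $\det^*\eta$. Put $h=\dim\mcm$. Computing on $J\times\mcmx$, where $\lambda$ becomes $\theta_{n,\xi}$, we find
\[\frac{h\,\lambda\cdot\vartheta^{h-1}}{\vartheta^h}=\frac{\dim\mcmx}{n+1}=(n-1)(g-1),\qquad
\frac{h\,{\det}^*\eta\cdot\vartheta^{h-1}}{\vartheta^h}=\eta\cdot[C].\]
On the other hand, $f^*\theta_{n,d}$ has class $n\theta_X$, and $\det\circ f$ is a translate of the norm map, which sends $[X]$ to $n[C]$. So
\[\deg f^*\lambda=n(g(X)-g)=n(n-1)(g-1),\qquad\deg f^*{\det}^*\eta=n\,\eta\cdot[C].\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $\mc F$ and $\Lambda$ be as in \eqref{lambda}, and suppose that $\Lambda$ has $\vartheta$-degree at most $0$. Then $\deg f^*\Lambda\le0$ by Lemma \ref{class}. Here $f^*{\mc W}={\mc W}_X$ is polystable, so $f^*{\mc V}$ is semistable of degree $0$, and ${\mc N}={\mc N}_X$. Lemmas \ref{lead} and \ref{normal} therefore give $f^*\sigma_{\mc F}\ne0$. By \eqref{induced}, $\mu({\mc F}_A)\ge\mu({\mc W}_X)$. So ${\mc F}_A$ is a proper non-zero invariant direct summand of ${\mc W}_X$, contrary to Lemma \ref{inv}.
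\end{proof}

\section{Deformations of Picard bundles}\label{defo}

Lee and Moon proved that, for $g\ge2$, $n\ge2$ and $\gcd(n,d)=1$, the Fourier--Mukai functor $D^b(C)\to D^b(\mcmx)$ defined by a universal bundle is fully faithful \cite[Theorem A]{lm}. We combine this with the method of \cite[Section 7]{bbn}.

\begin{proof}[Proof of Theorem \ref{th4}]
By Theorem \ref{th2}, the universal bundles give a family of $\vartheta$-stable bundles parametrised by $\pic^0(\mcm)\times{\mc M}_{n_0,d_0}$. So $\beta$ is a morphism to the moduli space of such bundles. For $E_0,E_0'\in{\mc M}_{n_0,d_0}$, functoriality gives a morphism
\[R\Hom(E_0,E_0')\otimes\cO_{{\mc M}_{1,d}}\lra R\,{\det}_*{\mc H}om(\mcw(E_0),\mcw(E_0')).\]
It is an isomorphism on every derived fibre by the theorem of Lee and Moon, and hence an isomorphism. Identify $\pic^0(\mcm)$ with $\pic^0({\mc M}_{1,d})$. The projection formula now gives
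\[\Ext^\bullet(\beta(L,E_0),\beta(L',E_0'))\cong H^\bullet({\mc M}_{1,d},L^{-1}\otimes L')\otimes\Ext^\bullet(E_0,E_0').\]
In degree $0$ this shows that $\beta$ is injective. In degree $1$, with $(L',E_0')=(L,E_0)$, it shows that the differential of $\beta$ is bijective. The source is smooth, so the target is smooth along the image and $\beta$ is an open immersion. The source is also projective and connected, so the image is a connected component.
\end{proof}

\end{document}
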